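\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \textbf{#1}\ }

\title{Artin's problem for finitely generated skew fields\\ and noetherian domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the left and right degrees of an extension of skew fields can differ when both are skew fields of fractions of finitely generated noetherian domains. For $2\le m<\aleph_0$ and $2\le n\le\aleph_0$ we construct simple principal ideal domains $B\subset A$, finitely generated as rings, such that $A$ is free of rank $m$ as a left $B$-module and of rank $n$ as a right $B$-module. We also give, over any field, an explicit extension of homologically smooth skew fields on five generators with right degree $2$ and infinite left degree.
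\end{abstract}

\section{Introduction}

An extension of skew fields $D\subset E$ has two degrees, the dimensions $[E:D]_l$ and $[E:D]_r$ of $E$ as a left and as a right vector space over $D$. E.~Artin asked whether they always agree. They do if $E$ is finite-dimensional over its centre, but not in general. Cohn \cite{C61,C66} found extensions with one degree finite and the other infinite, and Schofield \cite{S85} showed that any two integers greater than $1$ occur as the two degrees; see also \cite[Section 5.9]{C95}. These constructions adjoin infinitely many generators.

The skew fields met in practice are usually the skew fields of fractions of finitely generated noetherian domains, and the familiar ones are much better behaved. Schofield \cite{S86} obtained finiteness results for those built by iterated Ore extensions. Recently Lauritzen and Thomsen \cite{LT} have approached Artin's problem through duality for bimodules. Their setting includes the twisted Calabi--Yau skew fields attached to quantum affine spaces, enveloping algebras and quantised coordinate rings.

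This leaves the following question: must the two degrees agree when $D$ and $E$ are finitely generated, or at least when they are the skew fields of fractions of finitely generated noetherian domains? We know of no earlier counterexample to either statement, and we show here that both are false. In fact every countable extension of finite left degree embeds, with no change in its two degrees, in the extension given by a pair of finitely generated simple principal ideal domains (Theorem \ref{main}). We also show that homological smoothness, which is the finiteness condition in the definition of a twisted Calabi--Yau algebra, does not by itself force equality (Theorem \ref{smooth}).

The smooth example is a quadratic extension of the kind introduced in \cite{C61}. The new point is that the usual infinite family of indeterminates is replaced by a bimodule with one generator over a rational function field. The principal ideal domains are skew Laurent rings $L[s^{\pm1};\sigma]$, where the skew field $L$ is generated \emph{as a ring} by finitely many orbits of $\sigma$. Finitely generated rings built over large fields appear in the work of Irving \cite{I} and of Resco and Small \cite{RS}. The idea of storing a sequence in one element and retrieving it by commutators comes from group theory \cite{NN}. The difficulty in our situation is that the storing element belongs to $L$, so that it has to store all rational expressions in itself. We obtain it as a limit of fixed points of contractions.

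Our principal ideal domains are countable and have infinite Gelfand--Kirillov dimension. We do not settle Artin's problem for domains of finite Gelfand--Kirillov dimension, nor for finitely generated noetherian algebras over an uncountable field.

Section 2 is devoted to the smooth example. In Section 3, which can be read independently, we prove the embedding theorem and then apply it to the extensions of Cohn and Schofield.

In what follows, subfields need not be commutative, a principal ideal domain is one on both sides, and $[a,b]=ab-ba$.

\section{Unequal degrees for homologically smooth skew fields}

In this section $k$ is an arbitrary commutative field, and rings and bimodules are $k$-central.

\subsection{A skew derivation}

Let $K_0=k(u,v,w)$ be the commutative field of rational functions in three variables. Let $R=K_0*_kk[x]$ be the free product, that is, the tensor ring over $K_0$ of the free bimodule $K_0xK_0\simeq K_0\otimes_kK_0$. A square matrix of size $r$ is \emph{full} if it is not the product of an $r\times(r-1)$ and an $(r-1)\times r$ matrix. A matrix whose image under a homomorphism to a skew field is invertible is therefore full. We need three known results.

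\begin{enumerate}
\item[(F1)] The ring $R$ is a free ideal ring, hence hereditary. Its universal localisation $K$ at the set of full matrices is a skew field, which contains $R$ and is generated by it \cite[Chapters 4 and 5]{C95}.
\item[(F2)] As for every universal localisation, $K\otimes_RK=K$ and $\operatorname{Tor}_1^R(K,K)=0$ \cite[Chapter 4]{Sbook}.
\item[(F3)] If an element $a$ of a division $k$-algebra is transcendental over $k$, and $c$ is any element, then $aX-Xa=c$ has a solution in a larger division $k$-algebra \cite{C73}, \cite[Section 8.4]{C95}.
\end{enumerate}

\begin{lemma}\label{Sdelta}
There are an endomorphism $S$ of $K$ and a $k$-linear map $\delta:K\to K$ with $\delta(ab)=\delta(a)S(b)+a\delta(b)$ such that
$$S(u)=u,\quad S(v)=-v,\quad S(w)=w,\quad S(x)=[u,x],\quad \delta(K_0)=0,\quad \delta(x)=vx.$$
Moreover $S\delta+\delta S=0$, and $\delta^2$ acts on $K_0xK_0$ as left multiplication by $v^2$.
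\end{lemma}

\begin{proof}
The formulae define an endomorphism $S$ of $R$. By (F3) there is an element $X$ of a skew field $\Omega\supset K$ with $[u,X]=x$. Let $\theta:R\to\Omega$ fix $K_0$ and send $x$ to $X$. Then $\theta S$ is the automorphism of $R$ which changes the sign of $v$ and fixes $u,w,x$, followed by the inclusion. So $\theta S$ inverts every full matrix. Hence $S$ sends full matrices to full matrices, and it extends to $K$ by (F1).

Next, consider the homomorphism from $R$ to upper triangular matrices over $K$ given by
$$a\mapsto\begin{pmatrix}a&0\\0&S(a)\end{pmatrix}\quad(a\in K_0),\qquad x\mapsto\begin{pmatrix}x&vx\\0&S(x)\end{pmatrix}.$$
It inverts full matrices, because its two diagonal parts do. So it extends to $K$, with diagonal parts $\mathrm{id}$ and $S$, and its upper right entry is the required map $\delta$.

The map $\eta=S\delta+\delta S$ satisfies $\eta(ab)=\eta(a)S^2(b)+S(a)\eta(b)$, so its kernel is a subfield. This subfield contains $K_0$, and it contains $x$ since $\eta(x)=-v[u,x]+[u,vx]=0$. Thus $\eta=0$. Finally $\delta(axb)=avxS(b)$ for $a,b\in K_0$, and $S^2$ is the identity on $K_0$, which gives the last assertion.
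\end{proof}

\subsection{Left and right degrees}

Let $P=\bigoplus_{j\ge0}e^jK$ be the skew polynomial ring with relations
$$ae=eS(a)+\delta(a)\qquad(a\in K),$$
and set $\mu=e^2$. Lemma \ref{Sdelta} gives
\begin{equation}\label{mu}
a\mu=\mu S^2(a)+\delta^2(a)\qquad(a\in K),
\end{equation}
so that $Q=\bigoplus_{j\ge0}\mu^jK$ is a subring of $P$, and is again a skew polynomial ring. Such rings are principal right ideal domains, hence right Ore domains. We denote by $D\subset E$ the skew fields of right fractions of $Q\subset P$.

\begin{proposition}\label{degrees}
We have $[E:D]_r=2$, and $[E:D]_l$ is infinite.
\end{proposition}

\begin{proof}
The right degree is computed directly, and the left degree by means of a chain of subfields.

\step{Step 1: the right degree.}
We have $P=Q\oplus eQ$. Taking common right denominators shows that $1,e$ are right independent over $D$. Left multiplication by a nonzero $p\in P$ is an injective endomorphism of the right $D$-space $PD=D\oplus eD$, so it is bijective. This space is therefore stable under left multiplication by $E$. As it contains $1$, it equals $E$.

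\step{Step 2: a chain of subfields.}
For $d\in D$ define $\bar S(d)\in D$ by $de\in e\bar S(d)+D$. Then $\bar S$ is an endomorphism of $D$ which extends $S$ and fixes $\mu$. The left $D$-space $E/D$ is isomorphic to $D$ with the action given by $\bar S$, so
$$[E:D]_l=1+[D:\bar S(D)]_l.$$
It is thus enough to find an infinite strictly decreasing chain of subfields between $D$ and $\bar S(D)$.

The commutative ring $C=K_0\otimes_kK_0$ is a localisation of $k[u,v,w,u',v',w']$, where primes refer to the second factor. We write $K_0xK_0=Cx$, the primed variables acting on the right. For $r\ge1$ set
$$I_r=\big(u-u',\,(w-w')^r\big)\subset C,$$
and let $K_r$ be the subfield of $K$ generated by $K_0$ and $I_rx$. It contains $S(K)$, which is generated by $K_0$ and $[u,x]$. Since $\delta^2(ab)=\delta^2(a)S^2(b)+a\delta^2(b)$, the elements $a\in K_r$ with $\delta^2(a)\in K_r$ form a subfield. By Lemma \ref{Sdelta} this subfield contains $K_0$ and $I_rx$, so it is $K_r$. Therefore $Q_r=\bigoplus_j\mu^jK_r$ is a skew polynomial ring containing $\bar S(Q)$. Denoting its skew field of right fractions by $D_r$, we get
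$$D\supset D_1\supset D_2\supset\dots\supset\bar S(D).$$

\step{Step 3: the chain is strictly decreasing.}
Let $\xi=(w-w')^rx\in K_r$, and suppose that $\xi\in D_{r+1}$. Then $\xi q\in Q_{r+1}$ for some nonzero $q=\sum_j\mu^ja_j$ with $a_j\in K_{r+1}$. By (\ref{mu}) the constant term of $\xi\mu^j$ is $\delta^{2j}(\xi)=v^{2j}\xi$. Hence
\begin{equation}\label{rel}
\sum_jv^{2j}\xi\,a_j\in K_{r+1}.
\end{equation}
Consider the $K$-bimodule $V=K\otimes_{K_0}(C/I_{r+1})\otimes_{K_0}K$. There is a derivation $\partial:R\to V$ with $\partial(K_0)=0$ and $\partial(x)=1\otimes1\otimes1$. It extends to $K$, because the homomorphism $a\mapsto(a,\partial a)$ from $R$ to the square-zero extension $K\oplus V$ inverts full matrices. The kernel of $\partial$ is a subfield containing $K_0$ and $I_{r+1}x$, so it contains $K_{r+1}$. Applying $\partial$ to (\ref{rel}) gives
$$\sum_j1\otimes\overline{v^{2j}(w-w')^r}\otimes a_j=0.$$

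The natural map $(C/I_{r+1})\otimes_{K_0}K\to V$ is injective. So we reach the contradiction $q=0$ once we know that the classes of the $v^{2j}(w-w')^r$ are right independent over $K_0$. Let $c=\sum_jv^{2j}\otimes b_j\in C$ satisfy $c\,(w-w')^r\in I_{r+1}$. The elements $u-u'$ and $w-w'$ are part of a system of coordinates of the polynomial ring, and ideal quotients by an element commute with localisation. It follows that $c\in I_1$. Thus $c$ vanishes in $K_0\otimes_{k(u,w)}K_0$. The powers of $v$ are independent over $k(u,w)$, so all the $b_j$ are zero.
\end{proof}

\subsection{Smoothness}

We call a bimodule \emph{perfect} if it has a finite resolution by finitely generated projective bimodules. An algebra is \emph{homologically smooth} if it is perfect as a bimodule over itself. The next lemma is standard.

\begin{lemma}\label{transfer}
Let $\Lambda\to\Lambda'$ be a homomorphism of algebras, with $\Lambda$ homologically smooth. Then $\Lambda'$ is homologically smooth in each of the following cases.
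\begin{enumerate}
\item $\Lambda'\otimes_\Lambda\Lambda'=\Lambda'$ and $\operatorname{Tor}_i^\Lambda(\Lambda',\Lambda')=0$ for $i>0$.
\item $\Lambda$ is a skew field, and the kernel of the multiplication $\Lambda'\otimes_\Lambda\Lambda'\to\Lambda'$ is isomorphic to $\Lambda'\otimes_\Lambda N\otimes_\Lambda\Lambda'$ for a perfect $\Lambda$-bimodule $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Lambda'\otimes_\Lambda-\otimes_\Lambda\Lambda'$ preserves finitely generated projective bimodules. Applied to a resolution of $\Lambda$, it gives a complex with homology $\operatorname{Tor}_*^\Lambda(\Lambda',\Lambda')$, which proves the first case. In the second case the functor is exact. Then $\Lambda'$ is the cokernel of an injection between perfect bimodules, and so is perfect.
\end{proof}

\begin{theorem}\label{smooth}
Over any field $k$, the skew fields $D\subset E$ constructed above are homologically smooth, and each is generated over $k$ by five elements. The extension has right degree $2$ and infinite left degree.
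\end{theorem}

\begin{proof}
The generators are $u,v,w,x$, together with $\mu$ for $D$ and $e$ for $E$. The degrees are given by Proposition \ref{degrees}.

The polynomial ring $k[u,v,w]$ is homologically smooth, by the Koszul resolution. Lemma \ref{transfer} gives in turn the smoothness of $K_0$ (first case), of the tensor ring $R$ (second case, with $N=K_0\otimes_kK_0$), and of $K$ (first case, by (F1) and (F2)).

Now let $N$ be $K$ with its usual right action and with left action through $S$. Applying $-\otimes_KN$ to a resolution of $K$ shows that $N$ is perfect. The kernel of $P\otimes_KP\to P$ represents the derivations of $P$ which vanish on $K$. Such a derivation, with values in a bimodule $V$, amounts to an element $y\in V$, the image of $e$, such that $ay=yS(a)$ for all $a\in K$. This is the same as a map of $K$-bimodules $N\to V$. Hence the kernel is $P\otimes_KN\otimes_KP$, and $P$ is smooth. The same argument with $S^2$ applies to $Q$. Finally, Ore localisations satisfy the first condition of Lemma \ref{transfer}, so $D$ and $E$ are smooth.
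\end{proof}

\section{Unequal degrees for finitely generated principal ideal domains}

We now turn to noetherian rings, and the notation of Section 2 is no longer in force. We first list some operations which preserve the two degrees of an extension. They allow us to work inside a skew field of Laurent series. There we construct a series from which all rational expressions in that same series can be recovered, and the embedding theorem follows.

\subsection{Frames}

\begin{definition}
A \emph{frame} of an extension of skew fields $\Delta\subset\Delta'$ consists of a finite left basis $e_1=1,e_2,\dots,e_m$ and of a right independent family $(f_j)_{j\in J}$. We require either that $J$ is countably infinite, or that $J$ is finite and $(f_j)$ is a right basis.
\end{definition}

Every extension of finite left degree has a frame. If $\Delta'$ is countable, its degrees over $\Delta$ are $m$ and $|J|$.

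Given a frame, we define additive maps $\lambda_{il}:\Delta\to\Delta$ and, when $J$ is finite, $\rho_{lj}:\Delta\to\Delta$ by
$$e_id=\sum_l\lambda_{il}(d)e_l,\qquad df_j=\sum_lf_l\,\rho_{lj}(d).$$
We call them the \emph{coordinate maps}. They are the entries of ring homomorphisms $\lambda$ and $\rho$ from $\Delta$ to matrix rings over $\Delta$. The \emph{structure constants} are the coordinates of the $e_ie_l$ and of the $f_j$ in the basis $(e_i)$ and, when $J$ is finite, those of the $e_i$ in the basis $(f_j)$. There are countably many of them.

\begin{lemma}\label{down}
Let $\Delta\subset\Delta'$ be an extension with a frame, and let $L$ be the subfield generated by a subset $\Sigma$ of $\Delta$. Assume that $L$ contains the structure constants and the images of $\Sigma$ under the coordinate maps. Then $M=\sum_iLe_i$ is a skew field, and the given frame is a frame of $L\subset M$.
\end{lemma}

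\begin{proof}
A square matrix over $L$ which is invertible over $\Delta$ is invertible over $L$. Hence the elements $d$ such that $\lambda(d)$ has its entries in $L$ form a subfield. This subfield contains $\Sigma$, so $L$ is stable under the $\lambda_{il}$. The same holds for the $\rho_{lj}$.

It follows that $e_iL\subset M$. Since also $e_ie_l\in M$, the set $M$ is a subring of $\Delta'$. Being a domain of finite left dimension over $L$, it is a skew field. It contains the $f_j$, and both families remain independent over $L$. If $J$ is finite, then $Le_i\subset\sum_jLf_jL\subset\sum_lf_lL$, so the $f_j$ span $M$ on the right.
\end{proof}

\begin{lemma}\label{up}
A frame of $\Delta\subset\Delta'$ is also a frame of the following extensions.
\begin{enumerate}
\item The extension $\Delta(s)\subset\Delta'(s)$ of skew fields of fractions of the skew polynomial rings defined by an automorphism of $\Delta'$ mapping $\Delta$ onto itself, or by a derivation of $\Delta'$ mapping $\Delta$ into itself.
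\item The extension $\Delta((t))\subset\Delta'((t))$ of Laurent series in a central variable. Here the coordinate maps act coefficientwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The second assertion is checked coefficient by coefficient. For the first, the rings $\Delta[s]$ and $\Delta'[s]$ are Ore domains on both sides, and their coefficients may be written on either side. Thus
$$\Delta'[s]=\bigoplus_rs^r\Delta'=\bigoplus_i\Delta[s]e_i.$$
Similarly the sum $\sum_jf_j\Delta[s]$ is direct, and it equals $\Delta'[s]$ if $J$ is finite. Independence over $\Delta(s)$ follows by taking common denominators.

Right multiplication by a nonzero element of $\Delta'[s]$ is injective, hence bijective, on the finite-dimensional left space $\sum_i\Delta(s)e_i=\Delta(s)\Delta'[s]$. So this space is a nonzero right ideal of $\Delta'(s)$, and equals $\Delta'(s)$. If $J$ is finite, the symmetric argument applies to the $f_j$.
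\end{proof}

\subsection{Series over a Weyl skew field}

Fix an extension $D\subset E$ of countable skew fields of finite left degree, and a frame for it. Adjoin to $E$ variables $x_{i,p}$ and $y_{i,p}$, where $i\ge1$ and $p\in\ZZ$. They commute with $E$ and with one another, except that
$$[y_{i,p},x_{i,p}]=1.$$
Let $F'$ be the skew field of fractions of this Weyl algebra, and let $F$ be the subfield generated by $D$ and the variables. Let $F_p$ and $F'_p$ be the subfields generated by $D$, respectively $E$, and the variables whose second index is at most $p$. All these skew fields are countable.

Adjoining one pair $(x,y)$ means adjoining a central variable $x$, and then a variable $y$ which acts by $d/dx$. By Lemma \ref{up} and passage to directed unions, our frame is a frame of $F\subset F'$ and of each $F_p\subset F'_p$. In particular the coordinate maps preserve each $F_p$. It is also a frame of $F((t))\subset F'((t))$.

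Let $\sigma$ be the automorphism of $F'$ which fixes $E$ and satisfies
$$\sigma(x_{i,p})=x_{i,p+1},\qquad\sigma(y_{i,p})=y_{i,p+1}.$$
We extend it coefficientwise to $F'((t))$. Then $\sigma(F_p)=F_{p+1}$, and
\begin{equation}\label{commute}
y_{i,p+1}\ \text{commutes with}\ F'_p((t)).
\end{equation}
We shall use the series
$$b=\sum_{i\ge1}t^i\,x_{i,0}\,y_{i+1,-1}\in F_0[[t]].$$
It commutes with $E$, and
\begin{equation}\label{b}
[y_{i,0},b]=t^iy_{i+1,-1}.
\end{equation}

Write $\ord$ for the $t$-adic valuation, and let $X$ be the complete ultrametric space $F_0[[t]]$. The \emph{ball of order $r$} around $z_0\in X$ is the set of $z\in X$ with $\ord(z-z_0)\ge r$. Let $\Theta$ be the countable monoid of additive maps of $F((t))$ generated by $\sigma^{\pm1}$ and the coordinate maps, and set
$$\Gamma=F\cup\{t\}\cup\{\sigma^p(b)\mid p\in\ZZ\}.$$

\begin{definition}
The \emph{expressions} form the smallest set of partial maps from $X$ to $F((t))$ which contains the constant maps with value in $\Gamma$ and the restrictions of the elements of $\Theta$, and is closed under pointwise sum, product and inverse. A sum or product is defined where both terms are, and $R^{-1}$ is defined where $R$ is defined and nonzero. An expression is \emph{negative} if all its values lie in $F_{-1}((t))$.
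\end{definition}

There are countably many expressions. By induction on their construction, each expression takes its values in $F_p((t))$ for some $p$, and $\sigma^{\pm1}\circ R$ is an expression whenever $R$ is. Consequently
\begin{equation}\label{shift}
\text{every expression has the form }\sigma^p\circ R\text{ with }R\text{ negative.}
\end{equation}

\begin{lemma}\label{lipschitz}
Let $R$ be an expression defined at $z_0$. There are a ball $U$ around $z_0$ on which $R$ is defined and an integer $c\ge0$ such that, for all $z,z'\in U$,
$$\ord R(z)\ge-c,\qquad\ord\big(R(z)-R(z')\big)\ge\ord(z-z')-c.$$
\end{lemma}

\begin{proof}
This is clear for constants, and for the elements of $\Theta$ since they are additive and act coefficientwise. The property passes to sums and products. Assume that it holds for $R$ and that $R(z_0)\ne0$. On a small enough ball around $z_0$ we have $\ord R(z)=\ord R(z_0)$, and the identity
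$$R(z)^{-1}-R(z')^{-1}=R(z)^{-1}\big(R(z')-R(z)\big)R(z')^{-1}$$
gives the property for $R^{-1}$.
\end{proof}

\subsection{A series which stores its own expressions}

\begin{proposition}\label{fixed}
There exist $z\in X$, negative expressions $R_1,R_2,\dots$ defined at $z$, and positive integers $a_1,a_2,\dots$ such that
\begin{equation}\label{z}
z=\sum_{i\ge1}t^{a_i}\,x_{i,0}\,R_i(z),
\end{equation}
the sum being $t$-adically convergent, and such that every negative expression defined at $z$ is one of the $R_i$.
\end{proposition}

\begin{proof}
Choose a sequence $P_1,P_2,\dots$ of negative expressions in which every negative expression occurs infinitely often.

\step{Step 1: a sequence of contractions.}
We construct inductively the $R_i$, the $a_i$, and balls $X=U_0\supset U_1\supset\cdots$, with $U_i$ of order at least $i$. We require that
$$\Phi_i(z)=\sum_{j=1}^it^{a_j}x_{j,0}R_j(z)$$
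be defined on $U_i$, map $U_i$ into itself, and satisfy
\begin{equation}\label{contract}
\ord\big(\Phi_i(z)-\Phi_i(z')\big)\ge\ord(z-z')+1\qquad(z,z'\in U_i).
\end{equation}
Since $U_i$ is complete, $\Phi_i$ then has a unique fixed point $z_i\in U_i$. For $i=0$ we take $\Phi_0=0$.

Suppose that stage $i$ has been reached. Set $R_{i+1}=P_{i+1}$ if $P_{i+1}$ is defined at $z_i$, and $R_{i+1}=0$ otherwise. Choose a ball $U_{i+1}\subset U_i$ around $z_i$, of some order $r\ge i+1$, on which Lemma \ref{lipschitz} holds for $R_{i+1}$ with a constant $c$. Put $a_{i+1}=r+c$ and
$$T(z)=t^{a_{i+1}}x_{i+1,0}R_{i+1}(z).$$
For $z,z'\in U_{i+1}$ we have
$$T(z)\in t^rF_0[[t]],\qquad\ord\big(T(z)-T(z')\big)\ge\ord(z-z')+r.$$
The contraction $\Phi_i$ fixes $z_i$, so it preserves $U_{i+1}$. Hence $\Phi_{i+1}=\Phi_i+T$ preserves $U_{i+1}$ and satisfies (\ref{contract}) there.

\step{Step 2: passage to the limit.}
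The balls $U_i$ have exactly one common point $z$, and every $R_i$ is defined at $z$. The three elements $z$, $z_i$ and $\Phi_i(z)$ lie in $U_i$. Therefore $z_i\to z$ and $\Phi_i(z)\to z$. The second limit is (\ref{z}).

\step{Step 3: no expression is missed.}
Let $P$ be a negative expression defined at $z$. By Lemma \ref{lipschitz} it is defined at $z_i$ for all large $i$. For one such $i$ we have $P_{i+1}=P$, and then $R_{i+1}=P$.
\end{proof}

\subsection{An embedding theorem}

Fix $z$ as in Proposition \ref{fixed}, and let $L$ be the set of values at $z$ of the expressions defined at $z$. This is the subfield of $F((t))$ generated by
$$\Sigma=\Gamma\cup\{\theta(z)\mid\theta\in\Theta\}.$$
It is countable, and $\sigma(L)=L$. It contains $D$, and hence the structure constants. The coordinate maps preserve $F$ and the set of the $\theta(z)$. They send each of the elements $t$ and $\sigma^p(b)$ to itself or to $0$, since these elements commute with $E$.

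Lemma \ref{down} now shows that $M=\sum_iLe_i$ is a countable skew field, and that our frame is a frame of $L\subset M$. We have $E\subset M$, and $\sigma(M)=M$ because $\sigma$ fixes the $e_i$. We may thus form the skew Laurent rings
$$B=L[s^{\pm1};\sigma]\ \subset\ A=M[s^{\pm1};\sigma],\qquad sas^{-1}=\sigma(a)\quad(a\in M).$$

\begin{proposition}\label{generators}
The ring $B$ is generated by the six elements $s,\ s^{-1},\ t^{-1},\ y_{1,0},\ b,\ z$.
\end{proposition}

\begin{proof}
Let $B'$ be the subring generated by these elements. By (\ref{b}),
$$y_{i+1,0}=s\,t^{-i}[y_{i,0},b]\,s^{-1},$$
so $B'$ contains all the $y_{i,0}$. The $R_j$ are negative, so (\ref{commute}) shows that $y_{i,0}$ commutes with every $R_j(z)$. The map $[y_{i,0},-]$ is $t$-adically continuous, and applying it to (\ref{z}) gives
$$R_i(z)=t^{-a_i}[y_{i,0},z]\in B'.$$
By (\ref{shift}) and Proposition \ref{fixed}, every element of $L$ is equal to $s^pR_i(z)s^{-p}$ for some $i$ and $p$. Hence $L\subset B'$, and $B'=B$.
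\end{proof}

We have arrived at our main theorem.

\begin{theorem}\label{main}
Let $D\subset E$ be an extension of countable skew fields with finite left degree $m$ and right degree $n$. There exist rings $B\subset A$, with $D\subset B$ and $E\subset A$, having the following properties.
\begin{enumerate}
\item $A$ and $B$ are simple principal ideal domains, finitely generated as rings.
\item $A$ is free of rank $m$ as a left $B$-module, and free of rank $n$ as a right $B$-module.
\item The extension of their skew fields of fractions has left degree $m$ and right degree $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take the rings defined above. The countable extensions $D\subset E$ and $L\subset M$ have a common frame, so they have the same degrees. Since $A=\bigoplus_ps^pM=\bigoplus_pMs^p$, a left or right basis of $M$ over $L$ is a basis of $A$ over $B$ on the same side. This proves the second assertion. The third follows from Lemma \ref{up}, all the skew fields involved being countable.

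By Proposition \ref{generators} the ring $B$ is finitely generated, and hence so is $A=\sum_iBe_i$. A skew Laurent ring over a skew field is a principal ideal domain, and it is simple if no positive power of the automorphism is inner \cite[Sections 1.4 and 1.8]{MR}. Any element of $M$ lies in some $F'_p((t))$, so by (\ref{commute}) it commutes with $y_{1,p+1}\in L$. Every positive power of $\sigma$ moves $y_{1,p+1}$. Thus no such power is inner on $M$ or on $L$.
\end{proof}

\subsection{Application to Artin's problem}

We use the following theorem of Cohn and Schofield (\cite{C61,C66,S85}; see \cite[Section 5.9]{C95}). For all integers $m,n\ge2$, there is an extension of skew fields of left degree $m$ and right degree $n$, and there is one of left degree $m$ and infinite right degree.

\begin{corollary}\label{artin}
Let $2\le m<\aleph_0$ and $2\le n\le\aleph_0$. There are simple principal ideal domains $B\subset A$, finitely generated as rings, such that $A$ is free over $B$ of rank $m$ on the left and of rank $n$ on the right. Their skew fields of fractions form an extension of left degree $m$ and right degree $n$.
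\end{corollary}

\begin{proof}
Take an extension of left degree $m$ whose right degree is $n$ if $n$ is finite, and is infinite otherwise. Choose a frame, and let $\Sigma$ be the smallest set which contains the structure constants and is stable under the coordinate maps. This set is countable, so Lemma \ref{down} provides an extension of countable skew fields with degrees $m$ and $n$. It remains to apply Theorem \ref{main}.
\end{proof}

\begin{remark}
The skew field of fractions of a finitely generated noetherian domain is countable, and an extension with one degree equal to $1$ is trivial. So Corollary \ref{artin} realises every pair of degrees that a proper extension of such skew fields, of finite left degree, could have. The case $n=\aleph_0$ shows that, for finitely generated noetherian domains $B\subset A$, the module $A$ can be finitely generated on one side and not on the other.
\end{remark}

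\end{document}
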